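\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\one}{{\mathbf 1}}

\title{On the critical growth of the reaction rate\\ in a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the reaction rate in a thermo-diffusive system may grow if all solutions with $L^\infty$ initial conditions are to remain uniformly bounded in time. The answer is an integral condition that is sharp in every dimension and for every Lewis number larger than one. No lower bound on the rate is needed. When the condition fails, we construct a smooth rate with the given growth for which a solution blows up in finite time.
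\end{abstract}

\section{Introduction}

Our subject is the thermo-diffusive system
\begin{equation}\label{pde}
\begin{aligned}
u_t&=\nu\Delta u-ug(v),\\
v_t&=\kappa\Delta v+ug(v),
\end{aligned}
\end{equation}
for a fuel concentration $u(t,x)$ and a temperature $v(t,x)$, with $x\in\Rm^d$, $d\ge1$. The only requirement on the initial conditions is that, for some $K>0$,
\begin{equation}\label{data}
0\le u_0(x)\le K,\qquad 0\le v_0(x)\le K.
\end{equation}
The reaction rate $g\in C^1([0,\infty))$ is subject to the bound
\begin{equation}\label{growth}
0\le g(v)\le c_2e^{\Phi(v)},\quad\hbox{for all $v\ge0$,}
\end{equation}
with a non-decreasing function $\Phi:[0,\infty)\to[1,\infty)$. By the standard local theory, recalled in~\cite{Wang1}, there is a unique maximal solution that is bounded on compact subintervals of its lifespan~$[0,T_{\max})$. It is classical for $t>0$ and satisfies $0\le u\le K$ and $v\ge0$. Moreover, $T_{\max}$ can be finite only if $v$ is unbounded.

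When $\kappa\le\nu$, the temperature is bounded for every $g\ge0$, by the argument of Martin and Pierre~\cite{MP}. We therefore assume that the Lewis number
\[
p=\frac{\kappa}{\nu}
\]
is larger than one. Our two main results show that boundedness is then decided by the integral
\begin{equation}\label{criterion}
\cI(\Phi)=\int_2^\infty\Big(\frac{s}{\Phi(s)(\log s)^{d/2}}\Big)^{p-1}ds.
\end{equation}

\begin{theorem}\label{thm-bound}
Assume that $\Phi$ grows at most polynomially, $\cI(\Phi)=\infty$, and $g$ satisfies~\eqref{growth}. Then, for each $K>0$, there is $C_0>0$ such that every solution to \eqref{pde}--\eqref{data} is global and
\[
0\le v(t,x)\le C_0,\quad\hbox{for all $t>0$ and $x\in\Rm^d$.}
\]
\end{theorem}

\begin{theorem}\label{thm-blow}
Assume that $\cI(\Phi)<\infty$, and let $K>0$. There is $g\in C^\infty([0,\infty))$ that vanishes near zero and satisfies
\[
0\le g(v)\le e^{\Phi(v)},\qquad \liminf_{v\to\infty}g(v)>0,
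\]
and there are radial, Lipschitz, compactly supported initial conditions that obey \eqref{data}, such that~$T_{\max}<\infty$ and $v(t,0)\to\infty$ as $t\uparrow T_{\max}$.
\end{theorem}

Evaluating \eqref{criterion} for $\Phi(s)=1+Zs^\rho$ gives the following.

\begin{corollary}\label{cor}
Let $Z,\rho>0$ and $\rho_*=\kappa/(\kappa-\nu)$. The solutions to \eqref{pde}--\eqref{data} are uniformly bounded for all rates $0\le g(v)\le c_2e^{Zv^\rho}$ if and only if
\[
\rho<\rho_*,\qquad\hbox{or}\qquad \rho=\rho_*\ \hbox{ and }\ \frac\kappa\nu\le1+\frac2d.
\]
In all other cases, finite time blow-up occurs for some such rate.
\end{corollary}

We turn to the earlier work on \eqref{pde} with $\kappa>\nu$; the survey~\cite{Pierre} describes the wider context. For polynomial rates, Collet and Xin~\cite{CX} proved that $v$ grows at most as $\log\log t$. Herrero, Lacey and Vel\'azquez~\cite{HLV} established global existence for exponential rates. A uniform bound for $\rho<1$ was obtained by La, Roquejoffre and Ryzhik~\cite{LRR}, under non-degeneracy assumptions on $g$ and on the initial conditions. Leontev and Ryzhik~\cite{LR} replaced these by
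\begin{equation}\label{liminf}
\liminf_{v\to\infty}g(v)>0.
\end{equation}
Wang~\cite{Wang1} then reached all $\rho<\rho_*$, still assuming \eqref{liminf}. Douaifia and Abdelmalek~\cite{DA} proved boundedness in the same range in bounded convex domains, where they need no lower bound on~$g$, and noted that the endpoint is not covered. Theorem~\ref{thm-bound} removes \eqref{liminf} in the whole space and includes the endpoint $\rho=\rho_*$ whenever this is possible.

In the opposite direction, Pierre and Schmitt~\cite{PS} showed that general systems with a control of mass may blow up. For \eqref{pde}, a formal analysis in~\cite{HLV} suggested that a heat source on a shrinking sphere may cause blow-up. Very recently, Wang~\cite{Wang2} proved blow-up for $g(v)=e^{v^\rho}$ with any $\rho>\rho_*$, when $d=1$ and $\kappa/\nu$ is sufficiently close to one. His introduction also reports a preprint, which we have not seen, with a blow-up example for a specially chosen reaction~$R(u,v)$. Theorem~\ref{thm-blow} holds for all $d$ and all $\kappa>\nu$, and reaches the endpoint. It does not contain the result of~\cite{Wang2}, because our rate is built along with the solution and is not monotone. We do not know if blow-up occurs for a monotone rate whenever $\cI(\Phi)<\infty$. In the setting of~\cite{Wang2}, Theorem~\ref{thm-bound} settles the one remaining exponent: all solutions with $g(v)=e^{v^\rho}$ are bounded if and only if $\rho\le\rho_*$.

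Both proofs come from one balance. The temperature at a point is a sum of contributions from all parabolic scales. Gaining a small amount $a$ of heat on one scale costs at least a multiple of
\begin{equation}\label{price}
a^p\big(\log(1/a)\big)^{-d(p-1)/2}
\end{equation}
in fuel. On the other hand, the heating essentially stops at the scale $e^{-k/2}$ once $k$ is large compared to $\Phi$ of the temperature reached so far. Thus, the temperature has to rise at a certain pace, and~$\cI(\Phi)$ measures the total cost of doing so. To obtain \eqref{price}, we combine the smoothed Martin-Pierre trick of~\cite{LR} with a splitting of the heat kernel along a paraboloid, as in~\cite{Wang1}, one scale at a time, as in~\cite{DA}. To see that the heating stops, we localize the Lyapunov functional of Barabanova~\cite{Bar}.

For Theorem~\ref{thm-blow}, we construct an imploding spherical flame, of the kind envisaged in~\cite{HLV}, that pays exactly the price \eqref{price}. The new point is that the flame burns only a small part of the fuel and is steered through the values of $g$ at temperatures that have not yet been reached. This allows us to use the comparison principle in place of a spectral analysis. The barriers are of the type familiar from the high activation energy limit~\cite{CV}, and the way we improve them is borrowed from the partial Harnack inequality of De Silva~\cite{DS}.

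Section~\ref{sec:averages} collects the estimates that hold for all $g\ge0$, and Section~\ref{sec:bound} deduces Theorem~\ref{thm-bound} from them. The blow-up is constructed in Section~\ref{sec:blow}, except for the estimates on the fuel in Lemma~\ref{lem:fuel}, whose proof occupies Section~\ref{sec:fuel}.

\section{Heat semi-group averages on all scales}\label{sec:averages}

\subsection{The Martin-Pierre trick in a cylinder}

Replacing $u$, $v$, $g(s)$, $\Phi(s)$ by $u/K$, $v/K$, $g(Ks)$, $\Phi(Ks)$ does not affect the convergence of~\eqref{criterion}. Hence, we take $K=1$ in the rest of the paper. We write $q=ug(v)$, and set $q=0$ outside of the lifespan of the solution. Let $\cS_a(t)$ be the heat semi-group with the kernel
\[
G_a(t,x)=(4\pi at)^{-d/2}e^{-|x|^2/(4at)},
\]
so that
\begin{equation}\label{ratio}
G_\kappa(t,x)=p^{-d/2}e^{(p-1)|x|^2/(4\kappa t)}G_\nu(t,x).
\end{equation}
In this section, the constants depend only on $d$, $\nu$ and $\kappa$. We start with a form of Lemma~2.1 of~\cite{LR}.

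\begin{lemma}\label{lem:mass}
If $0\le s<t\le s+r^2$ and $t<T_{\max}$, then
\begin{equation}\label{mass}
\int_s^t\int_{B_r(x)}q\le C\int e^{-|x-x'|^2/(8\nu r^2)}u(s,x')\,dx'\le Cr^d.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} As $u\ge0$, the Duhamel formula gives $\int_s^t\cS_\nu(t-s')q(s')ds'\le\cS_\nu(t-s)u(s)$. Apply $\cS_\nu(r^2)$ to both sides, and note that $G_\nu(\theta,z)\ge cr^{-d}$ if $|z|\le r$ and $r^2\le\theta\le2r^2$.~$\Box$

\medskip
Given a time $T$, we set, for $k\in\mathbb Z$,
\[
r_k=e^{-k/2},\qquad t_k=T-r_k^2,\qquad I_k=[t_k,t_{k+1}].
\]
For $a\in\{\nu,\kappa\}$ and $R\ge1$, we have the tail estimate
\begin{equation}\label{tail}
\int_{I_k}\int_{|x|\ge R\sqrt{T-t}}G_a(T-t,x)q(t,x)\,dxdt\le CR^de^{-R^2/(4a)}.
\end{equation}
Indeed, on the part of this region where $2^iR\le|x|/\sqrt{T-t}\le2^{i+1}R$, the kernel is at most $Cr_k^{-d}e^{-4^iR^2/(4a)}$. This part is covered by $C(2^iR)^d$ cylinders $I_k\times B_{r_k}(x')$. It remains to use~\eqref{mass} and to sum over $i\ge0$.

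\subsection{The cost of heating}

Let now $0<T<T_{\max}$. By translation invariance, it is enough to estimate $v(T,0)$. The heat gained and the fuel lost on the scale $r_k$ are
\[
a_k=\int_{I_k}\int G_\kappa(T-t,x)q(t,x)\,dxdt,\qquad
b_k=\int_{I_k}\int G_\nu(T-t,x)q(t,x)\,dxdt.
\]
We also set
\[
A_k=[\cS_\kappa(T)v_0](0)+\sum_{j<k}a_j.
\]
The Duhamel formulas for $v$ and $u$ show that
\begin{equation}\label{budget}
A_k\uparrow v(T,0)\ \hbox{ as $k\to\infty$},\qquad\sum_kb_k\le1.
\end{equation}
Covering $\Rm^d$ by balls of radius $r_k$ and using \eqref{mass}, we see that $a_k\le C$ for all $k$, and
\begin{equation}\label{a-by-u}
a_k\le Cr_k^{-d}\int e^{-|x|^2/(Cr_k^2)}u(t_k,x)\,dx,\quad\hbox{if $t_k\ge0$.}
\end{equation}
Finally, we use \eqref{ratio} for $|x|\le R\sqrt{T-t}$ and \eqref{tail} elsewhere, to get
\begin{equation}\label{cost}
a_k\le e^{(p-1)R^2/(4\kappa)}b_k+CR^de^{-R^2/(4\kappa)},\quad\hbox{for all $R\ge1$.}
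\end{equation}
Optimizing in $R$ leads to \eqref{price}.

\subsection{The temperature is close to its average}

Let $k_0$ be the smallest integer such that $t_{k_0-1}>0$. At most two of the numbers $a_k$ with $k<k_0$ are not zero, whence $A_{k_0}\le C$. For $k\ge k_0$ and $t\ge t_{k-1}$, we decompose
\[
v=h+W,\qquad h(t)=\cS_\kappa(t-t_{k-1})v(t_{k-1}).
\]
Then $W\ge0$ solves $W_t=\kappa\Delta W+q$, with $W(t_{k-1})=0$.

\begin{lemma}\label{lem:local}
There is $c_*>0$ such that, for all $k\ge k_0$, $t\in I_k$ and $x\in\Rm^d$,
\begin{equation}\label{h-bound}
|h(t,x)-A_k|\le C(1+|x|/r_k),
\end{equation}
and
\begin{equation}\label{moment}
\int_{B_{r_k}(x)}e^{c_*W(t)}+\int_{I_k}\int_{B_{r_k}(x)}e^{c_*W}q\le Cr_k^d.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} We have
\[
\nabla h(t)=\nabla\cS_\kappa(t)v_0+\sum_{j\le k-2}\int_{I_j}\nabla\cS_\kappa(t-s)q(s)\,ds.
\]
The first term is bounded by $C/r_k$, since $t\ge r_k^2$. In the $j$-th integral, $t-s$ is comparable to~$r_j^2$, so this integral is at most $C/r_j$ by \eqref{mass}. Thus, $|\nabla h(t)|\le C/r_k$. As $A_{k-1}=[\cS_\kappa(T-t)h(t)](0)$ and $a_{k-1}\le C$, we obtain \eqref{h-bound}.

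To prove \eqref{moment}, we follow~\cite{Bar} and set
\[
E=e^{c_*W}(2-u)^{-4c_*},\qquad X=c_*\nabla W,\qquad Y=\frac{4c_*\nabla u}{2-u},\qquad\varphi(x')=e^{-|x'-x|/r_k}.
\]
Integration by parts gives
\[
\begin{aligned}
\frac d{dt}\int\varphi E={}&\int\varphi\Big(c_*-\frac{4c_*}{2-u}\Big)Eq-\int E\,\nabla\varphi\cdot(\kappa X+\nu Y)\\
&-\int\varphi E\Big[\kappa|X|^2+(\kappa+\nu)X\cdot Y+\nu\Big(1+\frac1{4c_*}\Big)|Y|^2\Big].
\end{aligned}
\]
Choose $c_*$ so small that the quadratic form in the last line is positive definite. Since $|\nabla\varphi|\le\varphi/r_k$ and $0\le u\le1$, we get
\[
\frac d{dt}\int\varphi E+c_*\int\varphi Eq\le\frac C{r_k^2}\int\varphi E.
\]
At the time $t_{k-1}$, we have $\int\varphi E\le Cr_k^d$. The Gronwall inequality now implies \eqref{moment}.~$\Box$

\section{The proof of Theorem~\ref{thm-bound}}\label{sec:bound}

If $g(s_0)=0$ for some $s_0\ge1$, then $v\le s_0$ by the comparison principle, and there is nothing to prove. We may thus assume that $g>0$ on $[1,\infty)$. This observation will take the place of \eqref{liminf}.

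\subsection{The large scales}

\begin{lemma}\label{lem:large}
The average $A_0$ is bounded by a constant that depends only on $d$, $\nu$, $\kappa$ and $g$.
\end{lemma}
\noindent{\bf Proof.} In this proof, $c$ and $C$ depend only on $d$, $\nu$ and $\kappa$. By \eqref{h-bound}, there is $C'$ such that $v\ge1$ on $I_k\times B_{r_k}(0)$ whenever $k\ge k_0$ and $A_k\ge C'$. Let $k_1\ge k_0$ be the first such index; if there is none, we are done. Note that $A_{k_1}\le C$. Given a large number $\Lambda$, let
\[
m=\min_{1\le s\le2\Lambda}g(s)>0,
\]
and let $k_2$ be the largest integer with $mr_{k_2}^2\ge1$. We set $U_k=1$ for $k<k_1$, and
\[
U_k=\sup\{u(t,x):\ t_k\le t\le T,\ |x|\le r_k\},\quad\hbox{for $k\ge k_1$.}
\]

Suppose that $k\ge k_1$ and $A_k\le\Lambda$. If $\Lambda\ge C$, then Lemma~\ref{lem:local} and the Chebyshev inequality show that $1\le v\le2\Lambda$ on at least half of the cylinder $Q=I_k\times B_{r_k/2}(0)$. There, we have $u\le q/m$. Hence, by \eqref{mass},
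\[
\frac1{|Q|}\int_Q(U_k-u)\ge\frac{U_k}2-\frac C{mr_k^2}.
\]
The function $U_k-u$ is a non-negative supersolution to the heat equation in $[t_k,T]\times B_{r_k}(0)$. By the weak Harnack inequality, $U_k-U_{k+2}$ is at least a fixed multiple of the above average. Thus,
\begin{equation}\label{decay}
U_{k+2}\le(1-c)U_k+\frac C{mr_k^2}.
\end{equation}

Let $k_1\le n\le k_2$ be such that $A_n\le\Lambda$. Summing \eqref{decay} gives $\sum_{k=k_1}^nU_k\le C$. In addition,~\eqref{a-by-u} implies that $a_k\le C\sum_{i\ge0}e^{-i}U_{k-i}$. It follows that $A_{n+1}\le C''$, with $C''$ that depends neither on~$\Lambda$ nor on $g$. We fix $\Lambda\ge\max(C,C'')$ and conclude by induction that $A_{k_2}\le\Lambda$. Since $a_k\le C$, we get $A_0\le\Lambda+C|k_2|$.~$\Box$

\subsection{The small scales}

From now on, the constants may also depend on $g$, $\Phi$ and $c_2$. Let $k\ge k_0$ and $\lambda\ge A_k$. Where~$v\le3\lambda$, we have $q\le c_2e^{\Phi(3\lambda)}$. Where $v>3\lambda$, we know from \eqref{h-bound} that $W\ge2\lambda-C(1+|x|/r_k)$. We split the integral that defines $a_k$ accordingly, and apply \eqref{moment} to the second part. This gives
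\begin{equation}\label{stop}
a_k\le Ce^{-k+\Phi(3\lambda)}+Ce^{-2c_*\lambda}.
\end{equation}
As $\Phi$ grows at most polynomially, there is $k_*\ge1$ such that $2\Phi(3\log^2k)\le k$ for all $k\ge k_*$. We say that an index $k\ge\max(k_0,k_*)$ is \emph{late} if $k\ge2\Phi(3A_k)$. For a late index, we use \eqref{stop} with $\lambda=\max(A_k,\log^2k)$, and obtain
\begin{equation}\label{late}
\sum_{k\ \rm late}a_k\le C\sum_{k\ge1}\big(e^{-k/2}+e^{-2c_*\log^2k}\big)\le C.
\end{equation}

Let $j_0$ be a large constant, and consider $j\ge j_0$ such that $2^{j+1}<v(T,0)$. Denote by $J_j$ the set of indices $k$ that are not late and satisfy $2^j\le A_k<2^{j+1}$. By Lemma~\ref{lem:large} and the bound on~$A_{k_0}$, all of them are larger than $\max(k_0,0)$. Hence, $J_j$ has at most $N=C\Phi(2^{j+3})$ elements. In view of~\eqref{late} and the bound $a_k\le C$, we have
\[
\sum_{k\in J_j}a_k\ge2^j-C\ge2^{j-1},
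\]
and, in particular, $N\ge c2^j$. Summing \eqref{cost} over $J_j$ leads to
\[
2^{j-1}\le e^{(p-1)R^2/(4\kappa)}\sum_{k\in J_j}b_k+CNR^de^{-R^2/(4\kappa)}.
\]
We choose $R$ so that $e^{R^2/(4\kappa)}=C'j^{d/2}N2^{-j}$. Then $R^2\le C(j+\log C')$. If the constant $C'$ is large, we have $R\ge1$, and the last term above is at most $2^{j-2}$. Therefore,
\[
\sum_{k\in J_j}b_k\ge c\,2^{jp}\big(j^{d/2}\Phi(2^{j+3})\big)^{1-p}\ge c\int_{2^{j+3}}^{2^{j+4}}\Big(\frac{s}{\Phi(s)(\log s)^{d/2}}\Big)^{p-1}ds.
\]
The sets $J_j$ are disjoint, so the sum of the left sides is at most one, by \eqref{budget}. As $\cI(\Phi)=\infty$, this bounds $j$, and hence $v(T,0)$, independently of $T<T_{\max}$ and of the initial conditions. Theorem~\ref{thm-bound} follows.~$\Box$

\section{The proof of Theorem~\ref{thm-blow}}\label{sec:blow}

The indexed symbols of the previous two sections are no longer in use. The solution will start at a time $t_0=-e^{-\tau_0}$, with a large $\tau_0$, and will blow up at $t=0$. Along with $(t,x)$, we use the variables
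\[
\tau=-\log(-t),\qquad y=e^{\tau/2}x,
\]
in which \eqref{pde} reads
\[
(\partial_\tau-\cL_\nu)u=-e^{-\tau}ug(v),\qquad(\partial_\tau-\cL_\kappa)v=e^{-\tau}ug(v),\qquad\cL_a=a\Delta_y-\tfrac12y\cdot\nabla_y.
\]
All functions will be radial, and $\partial_r$ is the derivative in $|y|$. We always apply the comparison principle to one of the two equations, regarding the other unknown as given. We fix the constants
\[
C_1=p^{d/2}+3,\qquad C_2=2C_1+4,\qquad L=\frac1{10p^{d/2}},\qquad\delta=\frac L{10C_2}.
\]
The other constants may depend on $d$, $\nu$, $\kappa$ and $\Phi$ but not on $\tau_0$. The symbol $o(1)$ refers to the limit $\tau_0\to\infty$ and is uniform in $\tau\ge\tau_0$.

\subsection{An imploding flame}

We first choose the rate $\eps(\tau)$ at which the origin is heated. Set $N_j=\Phi(2^j)/2$. As $\cI(\Phi)<\infty$, we have
\begin{equation}\label{series}
\sum_{j\ge1}2^{jp}(N_jj^{d/2})^{1-p}<\infty.
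\end{equation}
In particular, $N_j\ge c2^j$ and $(2^j/N_j)^p\le CN_j^{-3/4}$. Fix $\gamma\in(1/p,1)$, and define $\eps>0$ and $A$ by
\[
\eps(\tau)^p=\sum_{j\ge1}\Big(\frac{2^{j+3}}{N_j}\Big)^p\Big(1+\frac\tau{N_j}\Big)^{-\gamma p},\qquad A(\tau)=\int_{\tau_0}^\tau\eps(s)\,ds.
\]
Integrating term by term and using \eqref{series} shows that
\begin{equation}\label{finite-cost}
\int_2^\infty\eps(\tau)^p(\log\tau)^{-d(p-1)/2}d\tau<\infty.
\end{equation}
Moreover, $-\gamma/\tau\le\eps'/\eps\le0$ and $c\tau^{-\gamma}\le\eps\le C\tau^{-1/(2p)}$ for $\tau\ge1$. For the upper bound, use the inequality $(1+\tau/N_j)^{-\gamma p}\le(N_j/\tau)^{1/2}$. Next, $\int_0^{N_j}\eps\ge2^{j+2}$, so $A(\tau)\ge2^{j+1}$ if $N_j\le\tau<N_{j+1}$ and $j$ is large. Hence,
\begin{equation}\label{pace}
\Phi(A(\tau))\ge2\tau,\quad\hbox{for all sufficiently large $\tau$.}
\end{equation}
Our small parameters are powers of $\omega(\tau)=\tau^{-c_0}$. We fix $c_0>0$ so small that, for large $\tau$,
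\[
\omega^{-30}\tau^{-1}\le\eps\le\omega^{30},
\]
and we write
\[
\sigma=\omega^7,\qquad\eta=\omega^{11}.
\]
Note that any power of $\log\tau$ is negligible compared to any negative power of $\omega$.

Let $\Psi_a$ be the radial solution to $\cL_a\Psi_a=1$ with $\Psi_a(0)=0$, that is,
\[
\Psi_a'(r)=\frac1a\,r^{1-d}e^{r^2/(4a)}\int_0^rs^{d-1}e^{-s^2/(4a)}ds.
\]
As $r\to\infty$, we have $\Psi_a\sim c_ar^{-d}e^{r^2/(4a)}$ and $\Psi_a'/\Psi_a\sim\Psi_a''/\Psi_a'\sim r/(2a)$. We define the flame radius~$R(\tau)$, the slope $P(\tau)$, and $\tilde\eps(\tau)$ by
\[
\eps\Psi_\kappa(R)=\delta,\qquad P=\eps\Psi_\kappa'(R),\qquad\nu\tilde\eps\Psi_\nu'(R)=\kappa P.
\]
Then
\begin{equation}\label{R-asymp}
R^2\asymp\log\tau,\qquad P\sim\frac{\delta R}{2\kappa},\qquad\tilde\eps\asymp R^de^{-R^2/(4\nu)}\asymp\eps^p(\log\tau)^{-d(p-1)/2}.
\end{equation}
The logarithmic derivatives of $\eps$, $\tilde\eps$, $\omega$, $R$ and $P$ are $O(1/\tau)$. When it makes no difference, we do not say at which point of a bounded $\tau$-interval these functions are evaluated.

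The flame we are going to follow is
\[
\phi=A+\eps\Psi_\kappa(|y|),\qquad M=A+\delta,\qquad\bar v=\min(\phi,M),\qquad\bar u=1-\tilde\eps\Psi_\nu(\min(|y|,R)).
\]
We have $1-2\delta\le\bar u\le1$, because $\tilde\eps\Psi_\nu(R)\to\delta$. By the choice of $\tilde\eps$, the singular parts of $\nu\Delta\bar u$ and~$\kappa\Delta\bar v$ on the sphere $|y|=R$ cancel. Hence, in the sense of distributions,
\begin{equation}\label{balance}
(\partial_\tau-\cL_\nu)\bar u+(\partial_\tau-\cL_\kappa)\bar v=O(\eps).
\end{equation}
We will trap the temperature using the functions
\[
\phi^\pm=\phi\pm\sigma\big(2-\eps\Psi_\kappa(|y|)/\delta\big),
\]
which are increasing in $|y|$. In the region $\{\eps\Psi_\kappa\le2\delta\}$, they satisfy
\begin{equation}\label{strict}
\pm(\partial_\tau-\cL_\kappa)\phi^\pm=\frac{\sigma\eps}\delta+O\Big(\frac1\tau\Big)\ge\frac1\tau.
\end{equation}

Far from the origin, the fuel will eventually run out. To stay away from that region, we define $\tau^-$ by $A(\tau^-)=A(\tau)-3L$, and introduce the outer radius $\ell(\tau)=e^{-\tau^-/2}$, measured in the $x$-variable. We have $\tau/2\le\tau^-\le\tau-c/\eps$ and $d\tau^-/d\tau\ge1/2$. Therefore,
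\begin{equation}\label{outer}
\tau^{10}e^{-\tau/2}\le\ell(\tau)\le e^{-\tau/4},\qquad\ell(\tau+\omega^6/2)\le\ell(\tau)-2\tau e^{-\tau/2}.
\end{equation}

\subsection{The construction of the nonlinearity}

The rate $g$ will take large values $\Gamma_k$ on a sequence of bands $[\alpha_k,\beta_k]$, and will equal one in very thin gaps between them. Behind the flame, the temperature slowly crosses a gap, which acts as a clock, and then passes through the next band almost at once. The numbers $\Gamma_k$ control the speed of the flame.

We will define times $t_k=-e^{-\tau_k}$, and refer to $[t_k,t_{k+1}]$ as \emph{stage $k$}. With $\omega_k=\omega(\tau_k)$, $R_k=R(\tau_k)$, $\ell_k=\ell(\tau_k)$ and $\tau_{-1}=\tau_0-\omega_0^6$, we set
\[
s_k=e^{-\tau_k/2},\qquad w_k=\omega_k^6e^{-\tau_k},\qquad\ell_k'=\ell_k-\tau_ks_k,
\]
and
\[
\beta_k=M(\tau_{k-1}),\qquad\alpha_{k+1}=\beta_k+w_k,\qquad h_k=\beta_k-\alpha_k,\qquad\mu_k=e^{-2\tau_{k-1}},\qquad\theta_k=\beta_k-\mu_k.
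\]
The first band starts at $\alpha_0=\beta_0-\eps(\tau_0)\omega_0^6$.

The initial temperature is $v_0=\min(\phi,\beta_0)$ for $|x|\le\ell_0$. It then decreases linearly in $|x|$, and vanishes for $|x|\ge2\ell_0$. The initial fuel $0\le u_0\le1$ is radial, Lipschitz and compactly supported, with
\[
u_0=\bar u\ \hbox{ for $|y|\le\tau_0^4$},\qquad u_0\le1-L\ \hbox{ for $|y|\ge2\tau_0^4$},\qquad u_0\ge1-L\ \hbox{ for $|x|\le2\ell_0$}.
\]

Let $g_{-1}$ be smooth and non-decreasing, equal to $0$ on $[0,\delta/4]$ and to $1$ on $[\delta/2,\infty)$. We set
\[
g_k=g_{k-1}+(\Gamma_k-1)\xi_k,\qquad F_k=\int_0^{\beta_k}g_k(s)\,ds.
\]
Here, $0\le\xi_k\le1$ is smooth, equals one on $[\alpha_k,\beta_k]$, and vanishes outside of $[\alpha_k-\mu_k,\beta_k+\mu_k]$. Suppose that the solution has been constructed up to the time $t_k$, and let $\hat u_k$ be the value of $u$ at that time on the sphere $|y|=R$. We determine $\Gamma_{k+1}$ from the condition
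\begin{equation}\label{flux}
F_{k+1}=\frac{\kappa P(\tau_k)^2}{2\hat u_k}\exp\big(\tau_k+\lambda_k\omega_k^6\big).
\end{equation}
The same formula with $k=-1$ and $\hat u_{-1}=\hat u_0$ defines $\Gamma_0$.

The number $\lambda_k\in[-10,10]$ is the control. We call an index $j$ \emph{cold} if, at the time $t_j$, we have~$v\le\phi$ on at least half of the shell
\begin{equation}\label{shell}
R-2\omega^3\le|y|\le R-\omega^3,
\end{equation}
and \emph{hot} otherwise. We start with $\lambda_{-1}=\lambda_0=0$, and put
\begin{equation}\label{control}
\lambda_{j+1}=\begin{cases}\min(\lambda_j+1/4,\,10),&\hbox{if $j$ is cold,}\\ \max(\lambda_j-1/4,\,-10),&\hbox{if $j$ is hot.}\end{cases}
\end{equation}

We now continue the solution past $t_k$ with the bounded rate $g_{k+1}$. Let $t_k^*$ be the first time after~$t_k$ when the maximum of $v$ over the annulus
\[
\cA_k=\{(R_k+\omega_k^4)s_k\le|x|\le\ell_k/2\}
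\]
reaches $\alpha_{k+1}+h_{k+1}/4$. The stage ends at
\[
t_{k+1}=t_k^*+5h_{k+1}/\Gamma_{k+1}.
\]

\begin{proposition}\label{prop:main}
If $\tau_0$ is sufficiently large, then all stages are well defined, and the following holds for each $k\ge0$.
\begin{enumerate}[label=\rm(P\arabic*)]
\item We have $0.9\,\omega_k^6\le\tau_{k+1}-\tau_k\le1.1\,\omega_k^6$, and $v\le\beta_{k+1}+C_2\delta w_{k+1}$ in stage $k$.
\item In stage $k$, we have $v\le\phi^+$ everywhere, and $v\ge\min(\phi^-,\theta_k)$ for $|x|\le\ell_k'$.
\item We have $\hat u_k\ge1/2$, and $|u-\hat u_k|\le\omega^{13/2}$ for $\big||y|-R\big|\le\sigma$ in stage $k$.
\item Stage $k$ contains a time interval of length $3h_{k+1}/(8\Gamma_{k+1})$ during which $g_{k+1}(v)=\Gamma_{k+1}$ for all $2R_ks_k\le|x|\le\ell_k/4$.
\item At the time $t_k$, we have $v\ge\min(\phi^-,\beta_k)$ for $|x|\le\ell_k$. Also, $v\le\phi^+$ and
\[
v\le\beta_k+\delta w_k+C_2\delta w_k\one_{D_k},\qquad D_k=\big\{\big||y|-R\big|\le3\omega^4\big\}\cup\{|x|\ge\ell_k/4\}.
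\]
\end{enumerate}
\end{proposition}

We will also see that $1\le\Gamma_{k+1}\le e^{2\tau_k}$. Let us explain why this implies Theorem~\ref{thm-blow}. By~(P1), we have $\tau_k\to\infty$, so $g=\lim g_k$ is smooth and $\liminf_{v\to\infty} g(v)=1$. Again by (P1), the temperature in stage $k$ stays below the support of $\xi_{k+2}$. Hence, $(u,v)$ solves \eqref{pde} with the rate $g$ for~$t_0\le t<0$. By (P2), we have $v(t,0)\ge A(\tau)-2\sigma\to\infty$ as $t\uparrow0$. On the support of $\xi_{k+1}$, we have $s\ge A(\tau_k)$. Thus, \eqref{pace} gives $g(s)\le e^{\Phi(s)}$ for large $s$. A parabolic rescaling divides $g$ by a constant and makes this true for all $s$.

\medskip
Proposition~\ref{prop:main} is proved by induction. The initial conditions satisfy (P5) with $k=0$. Until the end of the paper, we assume (P1)--(P4) for the stages before $k$, and (P5) up to the index $k$. We abbreviate
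\[
g=g_{k+1},\qquad h=h_{k+1},\qquad\Gamma=\Gamma_{k+1},\qquad w=w_k.
\]

It follows from (P1), (P3), \eqref{flux} and \eqref{control} that $\omega^6/2\le\log(F_{k+1}/F_k)\le2\omega^6$. In particular, the new band has a positive height, and
\begin{equation}\label{sizes}
h\asymp\eps\omega^6,\qquad\Gamma\asymp\frac{R^2e^{\tau}}\eps,\qquad\frac h\Gamma\asymp\frac{\eps^2w}{R^2}.
\end{equation}
For all $0\le j\le k+1$, the first band included, we have $\Gamma_jh_j\ge c\,\omega_{j-1}^6F_j$ and $\Gamma_j\le\tau_{j-1}^2e^{\tau_{j-1}}$. A band that reaches below $M(\tau)-\omega^{15}/2$ was created at a time $\tau_{j-1}\le\tau-c\,\omega^{-15}$, because $M'=\eps\le\omega^{30}$. Hence, for $\tau_0\le\tau\le\tau_k+1$,
\begin{equation}\label{low}
e^{-\tau}g(s)\le\tau^{-10},\quad\hbox{for all $s\le M(\tau)-\omega^{15}/2$.}
\end{equation}
Since $u\le1$ and $g=1$ above $\beta_{k+1}+\mu_{k+1}$, we also have, for $t_0\le t\le t_k+2w$,
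\begin{equation}\label{crude}
v\le M(\tau)+\eps\le\tau,\qquad|\nabla_xv|\le\tau^3e^{\tau/2}.
\end{equation}
The gradient bound comes from the Duhamel formula on $[\max(2t,t_0),t]$, where $q\le C\tau^2e^\tau$.

\subsection{The fuel and the duration of a stage}

The next lemma contains everything we need to know about the fuel. Its proof, which is where~\eqref{finite-cost} is used, is given in Section~\ref{sec:fuel}.

\begin{lemma}\label{lem:fuel}
For $t_k\le t\le t_k+2w$, the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $u\ge1/2$ for $|x|\le\ell_k$, and $u\ge1-C_1\delta$ for $|x|\le\tau_k^3s_k$.
\item We have $u\le1-L/2$ for $|x|\ge\ell_k/10$.
\item If $|v-\bar v|\le10\sigma$ for $|y|\le\tau$ at all times up to $t$, then {\rm(P3)} holds up to the time $t$.
\end{enumerate}
\end{lemma}

By (ii), the clock runs slowly in the far region, over which we have little control. This prevents that region from getting ahead of the flame.

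\begin{lemma}\label{lem:clock}
The time $t_k^*$ is finite, {\rm(P1)} holds in stage $k$, and
\begin{equation}\label{excess}
v(t_{k+1},x)\le\beta_{k+1}+\delta w_{k+1},\quad\hbox{for $(R_k+2\omega_k^4)s_k\le|x|\le\ell_k/4$.}
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Let $Z$ solve
\[
Z_t-\kappa\Delta Z=1-\tfrac L2\one_{\{|x|\ge\ell_k/10\}},\qquad Z(t_k)=\beta_k+\delta w+C_2\delta w\one_{D_k}.
\]
We claim that $Z\le\beta_k+(1-\delta)w$ for $t-t_k\le(1-3\delta)w$. This is clear for $t-t_k\le w/2$. After that, the thin shell in $D_k$ contributes only $O(\omega w)$, since its width is $O(\omega\sqrt w)$. As $\ell_k\gg\sqrt w$, we get
\[
\begin{aligned}
Z&\le\beta_k+\delta w+(t-t_k)+o(w),&&\hbox{for $|x|\le\ell_k/5$,}\\
Z&\le\beta_k+(1+C_2)\delta w+(1-L/2)(t-t_k)+o(w),&&\hbox{for $|x|\ge\ell_k/5$,}
\end{aligned}
\]
and the claim follows from the choice of $\delta$. Thus, $Z$ stays in the gap where $g=1$. By Lemma~\ref{lem:fuel}(ii) and (P5), it is a supersolution that lies above $v$. Consequently,
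\begin{equation}\label{early}
v\le\beta_k+(1-\delta)w<\alpha_{k+1},\quad\hbox{for $t_k\le t\le t_k+(1-3\delta)w$.}
\end{equation}

To bound $t_k^*$ from above, take $x_1$ with $|x_1|=\tau_k^2s_k$, and let $B_n=B_{n\tau_ks_k}(x_1)$. On $B_3\subset\cA_k$, we have $v(t_k)\ge\beta_k$ and $u\ge1-C_1\delta$. The Gaussian tails at the distance $\tau_ks_k$ are $O(e^{-c\tau^2})$. Hence, for~$t\le t_k+2w$, we have $v\ge\delta/2$ and $g(v)\ge1$ on $B_2$, and then, by the Duhamel formula,
\[
v\ge\beta_k+(1-C_1\delta)(t-t_k)-e^{-3\tau_k}\quad\hbox{on $B_1$.}
\]
It follows that $v\ge\alpha_{k+1}$ on $B_1$ from the time $t'=t_k+(1+3C_1\delta/2)w$ on. If we had $t_k^*>t'+h/\Gamma$, then $q\ge\Gamma/2$ on $[t',t'+h/\Gamma]\times B_1$, and so $v(t'+h/\Gamma,x_1)\ge\alpha_{k+1}+h/2-o(h)$. This contradicts the definition of $t_k^*$. As $h/\Gamma=o(w)$, we have shown that
\[
(1-3\delta)w\le t_{k+1}-t_k\le(1+2C_1\delta)w.
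\]

The function $z=(v-\beta_{k+1}-\mu_{k+1})_+$ satisfies $z_t-\kappa\Delta z\le1$. By \eqref{early}, it vanishes until the time $t_k+(1-3\delta)w$. Thus, $z\le(2C_1+3)\delta w$ in stage $k$, which completes the proof of (P1). Finally,~$z(t_k^*)=0$ on $\cA_k$ and $t_{k+1}-t_k^*\le C\eps^2w$. Therefore, $z(t_{k+1})=o(w)$ at distances at least~$\omega_k^4s_k$ from the complement of $\cA_k$. This gives \eqref{excess}.~$\Box$

\subsection{The ignition of a band}

Once a point of $\cA_k$ is well inside the new band, a very fast front carries the whole annulus into the band. This synchronizes the clocks for the next stage.

\begin{lemma}\label{lem:ignite}
Let $s_k\le r\le(R_k+\omega_k^4/2)s_k$, and assume that $v\ge\theta_k$ for $r\le|x|\le\ell_k'$ and $t_k^*\le t\le t_{k+1}$. Then {\rm(P4)} holds in stage $k$, and
\[
v(t_{k+1},x)\ge\beta_{k+1},\quad\hbox{for $r+\eps s_k\le|x|\le\ell_{k+1}$.}
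\]
\end{lemma}
\noindent{\bf Proof.} Let $f(z)=(1-|z|^2)^2$. In the unit ball, with $m=1-|z|^2$, we have
\[
|\nabla f|-\Delta f\le(12+4d)m-8.
\]
The right side is non-positive if $m\le m_0=2/(3+d)$. Consider the moving bump
\[
Z(t,x)=\theta_k+\frac{2w}{m_0^2}f\Big(\frac{x-x(t)}{r_0}\Big),\qquad|x-x(t)|\le r_0,\qquad|\dot x(t)|\le\frac\kappa{r_0},
\]
with $r_0^2=C'w/\Gamma$. Where $m\le m_0$, we have $Z_t-\kappa\Delta Z\le0$. Where $m>m_0$, the value of $Z$ lies in~$[\alpha_{k+1},\beta_{k+1}]$, and $Z_t-\kappa\Delta Z\le\Gamma/2\le ug(Z)$ if $C'$ is large. Hence, $Z$ is a subsolution as long as its ball stays in the annulus $r\le|x|\le\ell_k'$, and $Z=\theta_k\le v$ on the boundary of the ball.

We start the bump at the time $t_k^*$ at a point of $\cA_k$ where $v=\alpha_{k+1}+h/4$. As $r_0\le e^{-\tau_k}$, it lies below $v$ at that time, by \eqref{crude}. We move it along a ray to any desired radius and stop it there. By~\eqref{outer} and \eqref{sizes}, the trip takes a time at most $C\ell_kr_0\le Ce^{-5\tau_k/4}\le h/(8\Gamma)$. Since $v$ is radial, we conclude that
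\begin{equation}\label{inband}
v\ge\alpha_{k+1},\quad\hbox{for $r+r_0\le|x|\le\ell_k'-r_0$ and $t_k^*+h/(8\Gamma)\le t\le t_{k+1}$.}
\end{equation}

The function $z=(v-\alpha_{k+1}-h/4)_+$ satisfies $z_t-\kappa\Delta z\le\Gamma$. At the time $t_k^*$, it vanishes on~$\cA_k$ and is at most $h$ elsewhere. Thus, $z\le h/2+o(h)$ for $2R_ks_k\le|x|\le\ell_k/4$ and $t\le t_k^*+h/(2\Gamma)$. Together with \eqref{inband}, this proves (P4).

Finally, let $r+\eps s_k\le|x_1|\le\ell_{k+1}$ and $r_1^2=8d\kappa h/\Gamma$. Then $r_0+r_1\le\eps s_k$, so \eqref{inband} holds on~$B_{r_1}(x_1)$. For $t_k^*+h/\Gamma\le t\le t_{k+1}$, we compare $v$ in this ball with
\[
Z_1=\alpha_{k+1}+\frac\Gamma4\Big(t-t_k^*-\frac h\Gamma\Big)-\frac{\Gamma|x-x_1|^2}{8d\kappa}\le\beta_{k+1}.
\]
We have $Z_1\le\alpha_{k+1}$ on the parabolic boundary, and $\partial_tZ_1-\kappa\Delta Z_1=\Gamma/2\le ug(Z_1)$ wherever $Z_1\ge\alpha_{k+1}$. Therefore, $v(t_{k+1},x_1)\ge Z_1(t_{k+1},x_1)=\beta_{k+1}$.~$\Box$

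\subsection{The barriers near the flame}

Let $\Sigma=\{\big||y|-R\big|\le\omega^5\}$. A radial solution to $\chi_t=\kappa\Delta\chi$, $t>t_i$, is \emph{admissible} in stage $i$ if~$|\chi|\le2\sigma$ everywhere and $|\nabla_y\chi|+|\partial_\tau\chi|\le1$ on $\Sigma$. We allow $\chi(t_i)$ to be discontinuous outside of~$\Sigma$.

\begin{lemma}\label{lem:barrier}
Let $i\le k$, assume that {\rm(P3)} holds in stage $i$, and let $\chi$ be admissible.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\partial_r\chi\ge\frac12(\lambda_i+3)P\omega^6$ on $\Sigma$, and $v\le\phi^++\chi$ at the time $t_i$, then $v\le\phi^++\chi+\eta$ in stage $i$.
\item If $\partial_r\chi\le\frac12(\lambda_i-3)P\omega^6$ on $\Sigma$, and $v\ge\min(\phi^-+\chi,\beta_i)$ for $|x|\le\ell_i$ at the time $t_i$, then
\begin{align}
v&\ge\min(\phi^-+\chi-\eta,\theta_i),&&\hbox{for $|x|\le\ell_i'$ in stage $i$,}\label{low1}\\
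v&\ge\min(\phi^-+\chi-2\eta,\beta_{i+1}),&&\hbox{for $|x|\le\ell_{i+1}$ at the time $t_{i+1}$.}\label{low2}
\end{align}
\end{enumerate}
If {\rm(P3)} is known only up to some time in the stage, then {\rm(a)} and \eqref{low1} hold up to that time.
\end{lemma}
\noindent{\bf Proof.} In this proof, $g=g_{i+1}$ and $m=M(\tau_i)-\omega_i^{15}$. Given $F_*>0$, let $\Theta(s)=s$ for $s\le m$, and
\[
\Theta'=\Big(1-\frac1{F_*}\int_m^\Theta g\Big)^{1/2}
\]
for $s>m$, until the right side vanishes. After that, $\Theta$ is constant. Then $\Theta\in C^{1,1}$ and $\Theta(s)\le s$. For $V=\Theta(\psi)$, in the region where $\psi>m$ and $\Theta'(\psi)>0$, we have
\begin{equation}\label{layer}
(\partial_\tau-\cL_\kappa)V-e^{-\tau}ug(V)=\Theta'(\psi)(\partial_\tau-\cL_\kappa)\psi+\frac{g(V)}{2F_*}\Big(\kappa|\partial_r\psi|^2-2e^{-\tau}uF_*\Big).
\end{equation}
The functions $\psi$ below have the form $\phi^\pm+\chi+O(\eta)$. Since $P\to\infty$, the set $\{|\psi-M|\le3\eta\}$ is contained in $\{\big||y|-R\big|\le\sigma\}$. There, (P3) applies, and
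\begin{equation}\label{slope}
\partial_r\psi=P\big(1+o(\omega^6)\big)+\partial_r\chi>0.
\end{equation}

To prove (a), take $F_*=(1+\omega_i^7)F_{i+1}$ and $\psi=\phi^++\chi+\eta$. By (P1), only the values of~$V$ below $\beta_{i+1}+w_i$ matter. In that range, $\Theta'\ge c\,\omega^{7/2}$, whence $\psi-V\le C\omega^{15-7/2}\le\eta$. In particular, $v\le V$ at the time $t_i$. Where $\psi\le m$, the function $V=\psi$ is a supersolution, by \eqref{strict} and \eqref{low}. Where~$m<V\le\beta_{i+1}+w_i$, we have $|\psi-M|\le3\eta$, and \eqref{flux} gives
\[
2e^{-\tau}uF_*\le\kappa P^2\big(1+(\lambda_i+o(1))\omega^6\big).
\]
By \eqref{strict} and \eqref{slope}, both terms on the right side of \eqref{layer} are then non-negative. Hence, $v\le V\le\psi$.

To prove (b), take $F_*=\int_m^{\theta_i}g$ and $\psi=\phi^-+\chi$, so that $\max\Theta=\theta_i$. By \eqref{low}, we have $F_*=F_i(1+o(\omega^6))$. As $\Gamma_ih_i\ge c\,\omega^6F_i$, we know that
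\[
(\Theta')^2\ge c\,\omega^6\min\big(1,(\theta_i-\Theta)/h_i\big).
\]
Thus, $\Theta$ passes from $m$ to $\theta_i$ on an interval of length at most $C\omega^{12}$, and
\[
\min(s-\eta,\theta_i)\le\Theta(s)\le\min(s,\theta_i).
\]
The function $V$ is a subsolution where $V=\theta_i$, and also where $\psi\le m$, by \eqref{strict}. In between, we have $|\psi-M|\le3\eta$. Since $\tau-\tau_{i-1}\le(2.2+o(1))\omega^6$ and $\lambda_{i-1}\ge\lambda_i-1/4$, it follows from \eqref{flux} and~(P3) that
\[
2e^{-\tau}uF_*\ge\kappa P^2\big(1+(\lambda_i-5/2)\omega^6\big).
\]
Therefore, both terms on the right side of \eqref{layer} are non-positive. On the sphere $|x|=\ell_i'$, we have
\[
v(t)\ge\cS_\kappa(t-t_i)v(t_i)\ge\beta_i(1-e^{-c\tau^2})\ge\theta_i.
\]
The comparison principle in the ball $|x|\le\ell_i'$ gives $v\ge V$, which implies \eqref{low1}.

Finally, let $r_*$ be the radius, in the $x$-variable, at which $\psi(t_{i+1})=\theta_i+2\eta$. It is unique and lies in $\Sigma$. For $|x|\le r_*$, the bound \eqref{low2} follows from \eqref{low1}. Next, the derivatives of $\psi$ in $\tau$ and $y$ are~$O(R)$ on $\Sigma$, and $t_{i+1}-t_i^*\le C\eps^2w_i$. Hence, $\psi\ge\theta_i+\eta$ for $|x|\ge r_*-\eps s_i$ and $t_i^*\le t\le t_{i+1}$. By~\eqref{low1}, Lemma~\ref{lem:ignite} applies in stage $i$ with $r=r_*-\eps s_i$. It gives \eqref{low2} for $|x|\ge r_*$.~$\Box$

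\subsection{Steering the flame}

We now finish the induction step. Let $t^\sharp$ be the last time in stage $k$ up to which $|v-\bar v|\le10\sigma$ for $|y|\le\tau$. By Lemma~\ref{lem:fuel}(iii), (P3) holds up to $t^\sharp$. We will prove (P2) up to $t^\sharp$. Together with~\eqref{crude}, it gives $|v-\bar v|\le3\sigma$ for $|y|\le\tau$, and this forces $t^\sharp=t_{k+1}$.

The idea is the following. If a recent index was cold, then $v$ is separated from the upper barrier, whatever the control does. If no recent index was cold, then the control has slowed the flame down. The lower barrier is treated symmetrically.

For $\max(0,k-100)\le j\le k$, let $E_j$ be the part of the shell \eqref{shell} where $v(t_j)\le\phi$ if $j$ is cold, and where $v(t_j)>\phi$ if $j$ is hot. It is a radial set that fills at least half of the shell. We view it as a set in the $x$-variable, and define
\[
\zeta_1=\cS_\kappa(t-t_j)\one_{E_j},\qquad\zeta_2=\cS_\kappa(t-t_j+w_j)\one_{\{|x|\ge R_js_j\}},\qquad\zeta_3=\cS_\kappa(t-t_j)\one_{\{|x|\ge(R_j+\omega_j^3)s_j\}}.
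\]
For $t_j\le t\le t_{k+1}$, the points of $\Sigma$ satisfy $|x|=(R_j+O(\omega^5))s_j$, while $\sqrt{w_j}=\omega_j^3s_j$. Hence, the explicit form of the heat kernel gives, on $\Sigma$,
\begin{equation}\label{zeta}
\begin{gathered}
|\nabla_y\zeta_n|\le C\omega^{-3},\qquad|\partial_\tau\zeta_n|\le C\omega^{-6},\quad\hbox{for $n=1,2,3$,}\\
\partial_r\zeta_1\le0,\qquad\partial_r\zeta_2\ge c\,\omega^{-3},\qquad\min(\zeta_1,\zeta_3)\ge c\ \hbox{ for $t\ge t_{j+1}$.}
\end{gathered}
\end{equation}
The sign of $\partial_r\zeta_1$ comes from the fact that $\Sigma$ lies outside of a ball around the origin that contains~$E_j$. For the upper bound on $v$, we choose $j$ and $\chi$ as follows.
\begin{enumerate}
\item If $k\le100$, take $j=0$ and $\chi=-\frac12\omega_0^7+\omega_0^8\zeta_2$.
\item If $k>100$ and some $j\in[k-100,k-1]$ is cold, take $\chi=-\frac12\omega_j^7\zeta_1+\omega_j^8\zeta_2$.
\item Otherwise, \eqref{control} shows that $\lambda_{k-1}=\lambda_k=-10$. Take $j=k-1$ and $\chi=-\omega_j^{10}\zeta_3$.
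\end{enumerate}
In each case, $\chi$ is admissible, and $v\le\phi^++\chi$ at the time $t_j$. In the first case, this follows from the choice of $v_0$. In the second, we use (P5) and the inequality $v\le\phi\le\phi^+-\sigma$ on $E_j$. In the third, we use (P5) and the fact that $\phi^+\ge M+\omega^3$ where $\zeta_3(t_j)\ne0$.

The slope condition of Lemma~\ref{lem:barrier}(a) holds in all stages $j,\dots,k$. Indeed, in the first two cases, $\partial_r\chi\ge c\,\omega^5\gg P\omega^6$ on $\Sigma$. In the third, $|\partial_r\chi|\le C\omega^7$ and $\lambda_i+3=-7$. We apply the lemma in these stages one after another, adding a multiple of $\eta$ to $\chi$ each time. By \eqref{zeta}, we have $\chi\le-c\,\omega^{10}$ on~$\Sigma$ in stage $k$. Therefore, in this stage,
\[
v\le\phi^++\chi+C\eta\le\phi^+\quad\hbox{on $\Sigma$.}
\]

For the lower bound, we interchange hot and cold in the three cases, and apply Lemma~\ref{lem:barrier}(b) to $-\chi$. In the second case, $v\ge\phi\ge\phi^-+\sigma$ on $E_j$. In the third, $\lambda_{k-1}=\lambda_k=10$, and $\phi^-\ge\beta_j$ where $\zeta_3(t_j)\ne0$. The estimate \eqref{low2} takes us from one stage to the next. In stage $k$, the estimate~\eqref{low1} gives
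\begin{equation}\label{lower-final}
v\ge\min(\phi^-,\theta_k),\quad\hbox{for $|y|\ge R-\omega^5$ and $|x|\le\ell_k'$.}
\end{equation}

For $|y|\ge R+\omega^5$, the bound $v\le\phi^+$ follows from \eqref{crude}. In the ball $|y|\le R-\omega^5$, the functions~$\phi^+$ and $\phi^-$ are a supersolution and a subsolution, by \eqref{strict} and \eqref{low}. We have just shown that $\phi^-\le v\le\phi^+$ on the boundary of this ball, and this holds inside at the time $t_k$ by (P5). Hence, $\phi^-\le v\le\phi^+$ in the ball. This proves (P2), and with it (P3), in all of stage $k$.

Now, (P4) follows from \eqref{lower-final} and Lemma~\ref{lem:ignite}. The lower bound in (P5) at the time $t_{k+1}$ is obtained as \eqref{lower-final}, using \eqref{low2} in place of \eqref{low1}. The upper bounds in (P5) follow from (P1), (P2) and~\eqref{excess}, since $\phi^+<\beta_{k+1}$ for $|y|\le R-3\omega^4$. This completes the proof of Proposition~\ref{prop:main}, and of Theorem~\ref{thm-blow}, except for Lemma~\ref{lem:fuel}.~$\Box$

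\section{The proof of Lemma~\ref{lem:fuel}}\label{sec:fuel}

We first show that almost no fuel is lost at the origin. For $t_0\le t'\le t_k$, we have
\[
[\cS_\nu(-t')u(t')](0)=[\cS_\nu(-t_0)u_0](0)-\int_{t_0}^{t'}\int G_\nu(-t,x)q(t,x)\,dxdt.
\]
The first term on the right side is $1-o(1)$. For $|y|\le R-1/R$, we know from (P2) that $v\le M-c$, so $q\le\tau^{-10}e^\tau$ by \eqref{low}. For $|y|\ge R-1/R$, we apply \eqref{tail} with $T=0$ and $a=\nu$ on each unit interval in $\tau$. In view of \eqref{R-asymp} and \eqref{finite-cost}, the double integral is at most
\[
C\int_{\tau_0-1}^\infty\Big(\tau^{-10}+\eps^p(\log\tau)^{-d(p-1)/2}\Big)d\tau=o(1).
\]
Thus,
\begin{equation}\label{center}
[\cS_\nu(-t')(1-u(t'))](0)=o(1),\quad\hbox{for all $t_0\le t'\le t_k$.}
\end{equation}

\medskip
\noindent{\bf The lower bounds.} By \eqref{ratio}, we have $G_\nu\le p^{d/2}G_\kappa$. As in~\cite{MP}, the two Duhamel formulas give
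\begin{equation}\label{MP}
u(t)\ge\cS_\nu(t-t')u(t')-p^{d/2}\big(v(t)-\cS_\kappa(t-t')v(t')\big),\quad\hbox{for $t_0\le t'\le t$.}
\end{equation}
Let $t'=-e^{-\tau'}$ with $\tau_0\le\tau'\le\tau_k-1$, and let $|x|\le e^{-\tau'/2}$. The kernel $G_\nu(t-t',x-\cdot)$ has a width comparable to $e^{-\tau'/2}$ and is centered within that distance of the origin. As $0\le1-u\le1$, it follows from \eqref{center} that the first term in \eqref{MP} is $1-o(1)$. By (P2), we also have $[\cS_\kappa(t-t')v(t')](x)\ge A(\tau')-o(1)$. Using \eqref{crude}, we obtain
\[
u(t,x)\ge1-p^{d/2}\big(\delta+A(\tau_k)-A(\tau')\big)-o(1).
\]
The choices $\tau'=\tau_k^-$ and $\tau'=\tau_k-6\log\tau_k$ give the two bounds in (i).

If the chosen $\tau'$ is less than $\tau_0$, we use \eqref{MP} with $t'=t_0$ instead. Then $A(\tau')<0\le v_0$. The first term in \eqref{MP} is at least $1-L-o(1)$ for $|x|\le\ell_k$, and at least $1-2\delta-o(1)$ for $|x|\le\tau_k^3s_k$. The constants $L$, $\delta$ and $C_1$ were chosen so that (i) still follows.

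\medskip
\noindent{\bf The upper bound.} Let $|x|\ge\ell_k/10$. If $|x|\ge4\tau_0^4s_0$, then
\[
u(t,x)\le[\cS_\nu(t-t_0)u_0](x)\le1-L+o(1),
\]
and (ii) holds. Otherwise, define $\tau_x>\tau_0$ by $|x|=4\tau_x^4e^{-\tau_x/2}$, and set $t_x=-e^{-\tau_x}$. Then $\tau_x\le\tau_k^-+C\log\tau_k$, so that $A(\tau_x)\le A(\tau_k)-3L+o(1)$.

Consider the stages $j$ with $0\le A(\tau_j)-A(\tau_x)\le2L$. All of them precede stage $k$, and the sum of the corresponding $h_{j+1}$ is $2L+o(1)$. For each of them, $\ell_j\ge e^{c/\eps(\tau_x)}e^{-\tau_x/2}$. Hence, the ball~$B=B_{|x|/2}(x)$ lies in the annulus $2R_js_j\le|x'|\le\ell_j/4$. By (P4), the function $m(s)=\inf_Bg(v(s,\cdot))$ satisfies
\[
\int_{t_x}^tm(s)\,ds\ge\frac{3L}4-o(1).
\]
Let $z$ solve $z_t=\nu\Delta z$ in $B$, with $z(t_x)=0$ and $z=1$ on $\partial B$. Since $|x|^2/|t_x|=16\tau_x^8$, we have~$z(t,x)=o(1)$. The comparison principle in $B$ gives
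\[
u(t,x)\le\exp\Big(-\int_{t_x}^tm(s)\,ds\Big)+z(t,x)\le e^{-3L/4}+o(1)\le1-\frac L2.
\]
This proves (ii).

\medskip
\noindent{\bf The fuel at the flame.} Set $z=v-\bar v$ and $H=u-\bar u+z$. By \eqref{balance},
\[
H_t-\nu\Delta H=(\kappa-\nu)\Delta z+O(\eps e^\tau).
\]
Let $\tau'=\max(\tau_0,\tau_k-10\log\tau_k)$ and $t'=-e^{-\tau'}$. The Duhamel formula gives
\begin{equation}\label{H}
H(t)=\cS_\nu(t-t')H(t')+(\kappa-\nu)\int_{t'}^t\Delta\cS_\nu(t-s)z(s)\,ds+O(\eps\log\tau).
\end{equation}
We examine this identity for $|y|\le2R$ and $t_k\le t\le t_k+2w$.

The first term on the right side is constant there, up to an error $O(\eps)$. Indeed, if $\tau'=\tau_0$, then $H(t_0)=O(\eps)$ for $|y|\le\tau_0^4$. If $\tau'>\tau_0$, then $|H(t')|\le C\tau$ and $t-t'\ge\tau_k^{10}s_k^2/2$. The derivative estimates for the heat equation show that the oscillation of this term is $O(\tau^{-3})$.

For the second term, we have $|z|\le10\sigma$ for $|y|\le\tau$ by assumption, and the contribution of the region $|y|\ge\tau$ is a negligible Gaussian tail. Using also the gradient bound in \eqref{crude}, we get
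\[
\big|[\Delta\cS_\nu(t-s)z(s)](x)\big|\le C\min\Big(\frac\sigma{t-s},\frac{\tau^3e^{\tau/2}}{\sqrt{t-s}}\Big).
\]
As $t-t'\le\tau_k^{10}e^{-\tau_k}$, the integral in \eqref{H} is $O(\sigma\log\tau)$.

We conclude that $u-\bar u=H-z$ is constant up to an error $O(\sigma\log\tau)$. On the set $\{\big||y|-R\big|\le\sigma\}$, the oscillation of $\bar u$ during the stage is $O(\sigma R)$. Therefore, on that set,
\[
|u-\hat u_k|\le C\sigma\log\tau\le\omega^{13/2}.
\]
Finally, $\hat u_k\ge1/2$ by (i). This proves (iii), and finishes the proof of Lemma~\ref{lem:fuel}.~$\Box$

\end{document}
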